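\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,textwidth=15.6cm,textheight=22.1cm,centering]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bl}{\boldsymbol{l}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\title[L-space surgeries on torus-link satellites]{Rational L-space surgeries on torus-link\\ satellites via rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Rasmussen classified the rational L-space surgeries on torus-link satellites of L-space knots in $S^3$ by evaluating the extrema in her generalized Jankins--Neumann formula. We give a short proof of her theorem that does not use this formula. In the main case, the finite Seifert slopes giving L-spaces are all reached by moving monotonically away from two surgeries on a cable knot. The other slopes are excluded by a rounding lemma for Turaev torsion, which reduces the problem to sign changes in two polynomials.
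\end{abstract}

\maketitle

\section{Introduction}

By an \emph{L-space} we mean a rational homology 3-sphere $M$ for which $\widehat{HF}(M;\Z/2)$ has dimension $|H_1(M;\Z)|$. We are concerned with finding all L-spaces among the fillings of a given manifold.

\begin{definition}
Let $Y$ be a compact oriented 3-manifold bounded by $n$ tori. Its \emph{L-space region} $\LL(Y)\subset(\Q\cup\{\infty\})^n$ consists of the $n$-tuples of slopes along which $Y$ fills to an L-space.
\end{definition}

\runin{Prior Results.}
A knot in $S^3$ with a positive L-space surgery is a \emph{positive L-space knot}. Hedden \cite{Hedden} and Hom \cite{Hom} decided which cables have this property. Gorsky and N\'emethi \cite{GN} described the integer L-space surgeries on torus links, and Gorsky and Hom \cite{GH} decided when all large integer surgeries on a cable link are L-spaces. The complete rational answer for torus-link satellites is due to S.~Rasmussen \cite[Theorem~1.2]{Ras}. We know of no proof other than hers.

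\runin{Present Motivation.}
That proof starts from the generalized Jankins--Neumann formula of \cite{Rgraph} and the structure theorem that accompanies it. The formula gives the endpoints of an L-space interval as a supremum and an infimum, over all integers $k>0$, of sums of floors and ceilings. These extrema are then evaluated in five separate cases, one of which needs an additional arithmetic lemma. Yet the final answer involves only two values of $k$. We give an argument in which the other values never appear.

\runin{Methods: Monotonicity and rounding.}
The satellite consists of $n$ parallel copies of a cable knot $C$, and we compare its surgeries with those on $C$ by two lemmas. Lemma~\ref{lem:mono} spreads one L-space surgery over an orthant. Applied at the two ends of the L-space interval of $C$, it constructs the required L-spaces. Lemma~\ref{lem:round} shows that an interior L-space slope imposes a sign condition on the torsion of $C$ at \emph{every} slope obtained by rounding the coordinates up or down. This condition fails at the same two ends, which excludes everything else.

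We quote three general results from Floer theory, all stated in Section~\ref{ss:quoted}. They are the description of surgeries on an L-space knot, two properties of L-space intervals from \cite{RR}, and one direction of the gluing theorem for Floer simple manifolds. Gluing, which is also an input to \cite{Rgraph}, is used once, in part $(i)$ below. We do not use the classification of Seifert fibered L-spaces, the cabling criterion, or any result of \cite{Rgraph} or \cite{Ras}.

Several ideas have precedents. Lemma~\ref{lem:mono} is a rational form of Liu's surgery induction \cite{Liu}, which was applied to cable links in \cite{GH}. Santoro \cite[Lemma~2.6]{San} propagates rational surgeries on other links in the same way, and Santoro and Zhou \cite{SZ} use convexity and torsion for two-bridge links. Lemma~\ref{lem:round} is modeled on the torsion computation for Seifert fibered spaces in \cite[Section~5]{RR}, and the product formula in its proof extends the cabling formula used by Wang \cite{Wang}. In part $(i)$ we look for a slope that is interior on neither side of a torus, as Gorsky and Hom did for positive integer surgeries with $p=1$ \cite[Section~2.1]{GH}. What is new here is the rounding lemma over a knot exterior, and the observation that it meets the monotonicity lemma with no gap.

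\subsection{Torus-link satellites}
Fix integers $n,p>0$ and $q$ with $\gcd(p,q)=1$. The satellite $K^{(np,nq)}$ of a knot $K\subset S^3$ consists of $n$ parallel curves of class $q\mu+p\lambda$ on $\partial\nu(K)$. Let $\LL_{S^3}$ be the L-space region of its exterior in the usual surgery coefficients. The lattice
\[
\Lambda:=\{\bl\in\Z^n \mid \textstyle\sum_i l_i=0\}
\]
acts on surgery coefficients by translating $\by$ in the parametrization
\[
\psi(\by):=\bigl(pq+\tfrac1{y_1},\dots,pq+\tfrac1{y_n}\bigr).
\]
Let $\RR_{S^3}$ and $\ZZ_{S^3}$ be the sets of tuples with at least one, respectively at least two, coordinates equal to $pq$. Intervals consist of rational slopes, and a closed end at $\pm\infty$ includes the slope $\infty$.

\begin{theorem}[{S.~Rasmussen \cite[Theorem 1.2]{Ras}}]\label{thm:main}
Let $K\subset S^3$ be a positive L-space knot, and put $N:=2g(K)-1$. Then $\LL_{S^3}=\Lambda\cdot\LL^*_{S^3}$, with $\LL^*_{S^3}$ as follows.
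\begin{itemize}
\item[$(i)$] If $K$ is nontrivial and $N>\frac qp$, then
\[
\LL^*_{S^3}=\begin{cases}
\{(\infty,\dots,\infty)\} & p>1,\\[2pt]
\bigcup_{i=1}^n\{\infty\}^{i-1}\times[N,+\infty]\times\{\infty\}^{n-i} & p=1.
\end{cases}
\]
\item[$(ii)$] If $K$ is nontrivial and $N\le\frac qp$, or if $K$ is the unknot and $p,q>1$, then
\[
\LL^*_{S^3}=\LL^-_{S^3}\cup(\RR_{S^3}\setminus\ZZ_{S^3})\cup\LL^+_{S^3},
\]
where, for $N_{pq}:=pq-p-q+2g(K)p$,
\[
\LL^-_{S^3}=[-\infty,pq)^n\setminus[-\infty,N_{pq})^n,\qquad \LL^+_{S^3}=(pq,+\infty]^n .
\]
\end{itemize}
\end{theorem}

\runin{Remarks.}
We prove this theorem in full. Its case $n=1$ is the cabling criterion of Hedden and Hom for an L-space companion. The further results of \cite{Ras}, on the topology of $\LL$, on the L-space conjecture, and on iterated and algebraic satellites, are not treated here.

\subsection{Organization}
Section~\ref{s:conv} fixes coordinates. Section~\ref{s:tools} states the quoted results and proves the two lemmas. Section~\ref{s:sat} computes the L-space region in Seifert coordinates and deduces Theorem~\ref{thm:main}.

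\section{Slope conventions and the subsets $\Lambda$, $\RR$, and $\ZZ$}\label{s:conv}

\subsection{Seifert fibered slopes}
Let $X$ be a compact connected oriented 3-manifold with torus boundary, and let $(h,f)$ be a basis of $H_1(\partial X)$. The class $ah+bf$ has \emph{\textsc{sf}-slope} $b/a$. Thus $f$ has slope $\infty$, and the integer slopes are those at distance one from $f$.

Let $P$ be a disk with $n$ holes. Glue $P\times S^1$ to $X$ along its outer boundary, matching the boundary of the disk with $h$ and the fiber $S^1$ with $f$. Orient the boundaries $h_i$ of the holes so that $h=h_1+\dots+h_n$ in $H_1(P\times S^1)$. For $\bz\in(\Q\cup\{\infty\})^n$ we always write $z_i=b_i/a_i$ in lowest terms with $a_i\ge0$. Let $X(\bz)$ be the result of filling the $i$th boundary torus along $a_ih_i+b_if$ for each $i$. A star in place of the last entry means that this torus is left unfilled; its slopes are then read in the basis $(h_*,f)$, where $h_*=h_n$. For $n=1$, $X(z_1)$ is the ordinary Dehn filling.

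We need three standard facts. First, changing the section of $P\times S^1$ gives $X(\bz+\bl)\cong X(\bz)$ for $\bl\in\Lambda$, and filling with slope $0$ erases a hole. In particular,
\begin{equation}\label{eq:one}
X(\bz)\cong X(\textstyle\sum_i z_i)\quad\text{if $\bz\in\Q^n$ has at most one non-integer entry.}
\end{equation}
Second, filling along the fiber gives a connected sum \cite{Heil}:
\begin{equation}\label{eq:red}
X(z_1,\dots,z_{n-1},\infty)\cong X(\infty)\,\#\,L_1\,\#\cdots\#\,L_{n-1}.
\end{equation}
Here $L_i$ is a lens space of order $a_i$ (possibly $S^3$) if $z_i$ is finite, and is $S^1\times S^2$ if $z_i=\infty$. A connected sum is an L-space exactly when all its summands are. Third, suppose that
\begin{equation}\label{eq:H}
H_1(X)=\langle t\rangle\cong\Z,\qquad [h]=t^{\eta},\qquad [f]=t^{\varphi},\qquad \varphi>0 .
\end{equation}
For $\bz\in\Q^n$, the group $H_1(X(\bz))$ is presented additively by the relations $\sum_i h_i=\eta t$ and $a_ih_i+b_i\varphi t=0$. Their determinant is $\pm a_1\cdots a_n\,e(\bz)$, where
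\[
e(\bz):=\eta+\varphi\textstyle\sum_i z_i .
\]
So $X(\bz)$ is a rational homology sphere exactly when $e(\bz)\neq0$.

\subsection{Two descriptions of the satellite}\label{ss:two}
Write $E(\cdot)$ for a knot exterior in $S^3$, and let $M(\by)$ be the surgery on $K^{(np,nq)}$ with coefficients $\psi(\by)$.

The link consists of $n$ parallel copies of the cable $C:=K^{(p,q)}$, with framing $pq$. Give $E(C)$ the basis $h=\mu_C$, $f=pq\,\mu_C+\lambda_C$. Then $h_i$ is the meridian of the $i$th component and $f$ is its $pq$-framed longitude. Hence the \textsc{sf}-slope $y_i$ is the surgery coefficient $pq+1/y_i$, and
\begin{equation}\label{eq:C}
M(\by)=E(C)(\by).
\end{equation}
In particular, $\RR$ and $\ZZ$ are the sets where at least one, respectively at least two, of the $y_i$ equal $\infty$.

The link also consists of $n$ regular fibers of the Seifert fibration of $\nu(K)$ by curves of class $f=q\mu+p\lambda$. Complete $f$ to a basis $(h,f)$ for $E(K)$ with $h\cdot f=\mu\cdot\lambda$, taking $h=\mu$ if $p=1$. Then $\mu$ has an \textsc{sf}-slope $\theta$ of denominator $p$, with $\theta=0$ if $p=1$, and
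\begin{equation}\label{eq:K}
M(\by)=E(K)(\theta,\by),\qquad E(K)(\infty)=S^3_{q/p}(K).
\end{equation}

\section{L-space intervals, torsion, and gluing}\label{s:tools}

\subsection{Quoted results}\label{ss:quoted}
Let $Y$ have a single torus as boundary. Write $\LL^\circ(Y)$ for the interior of $\LL(Y)$ in the circle of slopes, and call $Y$ \emph{Floer simple} if $\LL(Y)$ has more than one element. This forces $b_1(Y)=1$.

When $b_1(Y)=1$, let $\tau(Y)$ be the Turaev torsion \cite{Tur}, which is defined up to multiplication by $\pm H_1(Y)$. For a knot exterior it is $\Delta(t)/(1-t)$. For a solid torus or annulus with core $c$ it is $1/(1-c)$. It is multiplicative: $\tau(A\cup B)=\tau(A)\tau(B)/\tau(A\cap B)$, with all factors evaluated over $H_1(A\cup B)$. We use this only when $B$ is a solid torus and $A\cap B$ is an annulus whose core has infinite order in homology.

\begin{theorem}[Ozsv\'ath--Szab\'o \cite{OSgenus,OSlens,OSrat}]\label{thm:OS}
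Let $J\subset S^3$ be a nontrivial positive L-space knot of genus $g$. Its L-space surgery coefficients form the interval $[2g-1,+\infty]$. Its Alexander polynomial, normalized by $\Delta_J(1)=1$, has the form $1+\dots+t^{2g}$.
\end{theorem}

\begin{theorem}[{J.~Rasmussen--S.~Rasmussen \cite[Propositions 1.3, 1.4, Theorem 1.6]{RR}}]\label{thm:RR}
Let $Y$ be Floer simple.
\begin{itemize}
\item[$(a)$] An arc of slopes that has both endpoints in $\LL(Y)$ and misses the rational longitude is contained in $\LL(Y)$.
\item[$(b)$] If the slope of a nonzero class $\gamma\in H_1(\partial Y)$ lies in $\LL^\circ(Y)$, then all nonzero coefficients of $(1-[\gamma])\tau(Y)\in\Z[H_1(Y)]$ have the same sign.
\end{itemize}
\end{theorem}

In \cite{RR}, part $(b)$ appears in the following form. The torsion, expanded as a series in the direction of positive degree, has coefficients $0$ and $1$, and a class of positive degree with slope in $\LL^\circ(Y)$ translates its support into itself. Changing the sign of $\gamma$ only multiplies $1-[\gamma]$ by $-[\gamma]^{-1}$.

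\begin{theorem}[{Hanselman--Rasmussen--Rasmussen--Watson \cite[Theorem 7]{HRRW}}]\label{thm:glue}
Glue two Floer simple manifolds $Y_1$ and $Y_2$ along their boundaries, both assumed incompressible. If some slope on the common torus lies in neither $\LL^\circ(Y_1)$ nor $\LL^\circ(Y_2)$, then the union is not an L-space.
\end{theorem}

\subsection{Monotonicity}
Inequalities between vectors are meant coordinatewise.

\begin{lemma}\label{lem:mono}
Let $X$ satisfy \eqref{eq:H}, and suppose that $X(\infty)$ and $X(\bz)$ are L-spaces, with $\bz\in\Q^n$. If $e(\bz)>0$, then $X(\bz')$ is an L-space for every $\bz'\ge\bz$ in $\Q^n$. If $e(\bz)<0$, the same holds for every $\bz'\le\bz$.
\end{lemma}

\begin{proof}
These moves preserve the sign of $e$, so it suffices to move one coordinate, say the last. By \eqref{eq:red}, both $z_n$ and $\infty$ are L-space slopes of $X(z_1,\dots,z_{n-1},*)$. Its rational longitude is the value of the last coordinate at which $e$ vanishes. This value lies outside $[z_n,+\infty]$ if $e(\bz)>0$, and outside $[-\infty,z_n]$ if $e(\bz)<0$. Apply Theorem~\ref{thm:RR}$(a)$.
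\end{proof}

\subsection{Rounding}

\begin{lemma}\label{lem:round}
Let $X$ satisfy \eqref{eq:H}, let $\bz\in\Q^m$ with $m\ge0$, and put $Y=X(\bz,*)$. Let $k\ge0$ and $j$ be integers, not both zero, with $j/k\in\LL^\circ(Y)$. Then the nonzero coefficients of all the Laurent polynomials
\[
(1-t^{k\eta+l\varphi})\,\tau(X),\qquad l\in\Z,\quad j+\textstyle\sum_i\lfloor kz_i\rfloor\;\le\; l\;\le\; j+\sum_i\lceil kz_i\rceil,
\]
have one common sign.
\end{lemma}

\begin{proof}
The manifold $Y$ is obtained from $X$ by attaching $m$ fibered solid tori along disjoint annuli with core $f$. Write $H_1(Y)$ multiplicatively, and let $c_i$ be the core of the $i$th solid torus, oriented so that $f=c_i^{a_i}$ and $h_i=c_i^{-b_i}$. By Mayer--Vietoris, the elements
\[
c^{\bu}:=c_1^{u_1}\cdots c_m^{u_m},\qquad 0\le u_i<a_i,
\]
represent each coset of the subgroup $H_1(X)\subset H_1(Y)$ exactly once. Multiplicativity of torsion gives
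\[
\tau(Y)=\tau(X)\prod_{i=1}^m\frac{1-c_i^{a_i}}{1-c_i}=\sum_{\bu}\tau(X)\,c^{\bu}.
\]

Since $h_*=h\prod_i c_i^{b_i}$, the class $\gamma=kh_*+jf$ of slope $j/k$ has image $[\gamma]=h^kf^j\prod_i c_i^{kb_i}$. Let $u_i'$ be the remainder of $u_i+kb_i$ modulo $a_i$. Then $\bu\mapsto\bu'$ is a permutation, and
\[
[\gamma]\,c^{\bu}=h^kf^{\,l(\bu)}c^{\bu'},\qquad l(\bu):=j+\sum_i\Bigl\lfloor kz_i+\frac{u_i}{a_i}\Bigr\rfloor .
\]
Therefore
\[
(1-[\gamma])\,\tau(Y)=\sum_{\bu}\bigl(1-t^{k\eta+l(\bu)\varphi}\bigr)\tau(X)\,c^{\bu'} .
\]
The summands lie in different cosets, so they cannot cancel. By Theorem~\ref{thm:RR}$(b)$, all their nonzero coefficients have the same sign. Finally, as $u_i$ runs from $0$ to $a_i-1$, the $i$th term of $l(\bu)$ takes exactly the values $\lfloor kz_i\rfloor$ and $\lceil kz_i\rceil$. So $l(\bu)$ takes every value in the stated range.
\end{proof}

Let $V$ be a solid torus with meridian $h$ and longitude $f$, so that $\eta=0$ and $\varphi=1$. Then $V(\bz,*)$ is the Seifert fibered space over the disk with invariants $\bz$.

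\begin{cor}\label{cor:sf}
For $\bz\in\Q^m$, the manifold $S=V(\bz,*)$ is Floer simple. If $s$ is an integer with $\sum_i\lfloor z_i\rfloor<s<\sum_i\lceil z_i\rceil$, then $-s\notin\LL^\circ(S)$.
\end{cor}

\begin{proof}
Both $V(\infty)$ and $V(0,\dots,0,1)$ are $S^3$. By Lemma~\ref{lem:mono} and $\Lambda$-invariance, every slope that is at least $1-\sum_i\lfloor z_i\rfloor$ lies in $\LL(S)$. For $k=1$ and $j=-s$, the range in Lemma~\ref{lem:round} contains $l=1$ and $l=-1$. The corresponding polynomials are $1$ and $-t^{-1}$, which have opposite signs.
\end{proof}

\section{Torus-link satellites}\label{s:sat}

We first describe the L-space region in \textsc{sf}-slopes. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\Z^n$.

\begin{theorem}\label{thm:sf}
Assume the hypotheses of the corresponding part of Theorem~\ref{thm:main}.
\begin{itemize}
\item[$(i)$] If $p>1$, then $M(\by)$ is an L-space if and only if $\by\in\Lambda$. If $p=1$, it is an L-space if and only if $\by\in\Lambda+\bigl[0,\frac1{N-q}\bigr]\varepsilon_i$ for some $i$.
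\item[$(ii)$] Put $v:=q-Np=pq-N_{pq}$. Then $M(\by)$ is an L-space if and only if either $\by\in\RR\setminus\ZZ$, or $\by\in\Q^n$ and one of the following holds:
\begin{align}
&\textstyle\sum_i\lfloor y_i\rfloor\ge0,\tag{$+$}\\
&\textstyle\sum_i\lceil y_i\rceil\le0\quad\text{and}\quad\sum_i\lceil vy_i\rceil\le-1.\tag{$-$}
\end{align}
\end{itemize}
\end{theorem}

\begin{proof}[Proof of $(i)$]
Use the description \eqref{eq:K}, with $X=E(K)$ and $\bz=(\theta,\by)$. By Theorem~\ref{thm:OS}, $X(\infty)=S^3_{q/p}(K)$ is not an L-space. So by \eqref{eq:red} we may assume that $\by\in\Q^n$.

A surgery coefficient $c/d>N$, with $d\ge1$, lies at distance
\[
cp-dq=p(c-Nd)+d(Np-q)\ge2
\]
from $f$. Hence
\begin{equation}\label{eq:noint}
\LL^\circ(X)\text{ contains no integer \textsc{sf}-slope.}
\end{equation}

Suppose that at least two entries of $\bz$ are non-integers. Then some integer $s$ lies strictly between $\sum_i\lfloor z_i\rfloor$ and $\sum_i\lceil z_i\rceil$. We have $M(\by)=X\cup S$ with $S=V(\bz,*)$. Since $h_*=-\sum_i h_i$ in $S$, the slope $s$ of $X$ is glued to the slope $-s$ of $S$. By \eqref{eq:noint} and Corollary~\ref{cor:sf}, this slope is interior on neither side. Both pieces are Floer simple. Both have incompressible boundary, because $K$ is nontrivial and $S$ has at least two exceptional fibers. By Theorem~\ref{thm:glue}, $M(\by)$ is not an L-space.

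Otherwise $M(\by)\cong X(\theta+\sum_i y_i)$ by \eqref{eq:one}. If $p>1$, then $\theta$ is the one non-integer entry, so $\by\in\Z^n$. The interval $\LL(X)$ contains $\theta$ but not $\infty$, and by \eqref{eq:noint} it lies in $[\lfloor\theta\rfloor,\lceil\theta\rceil]$. So it contains $\theta+\sum_i y_i$ exactly when $\sum_i y_i=0$. If $p=1$, then $\theta=0$ and $\LL(X)=[0,\frac1{N-q}]$. In this case $\by$ is $\Lambda$-equivalent to $(\sum_j y_j)\varepsilon_i$ for some $i$, and the claim follows.
\end{proof}

\begin{proof}[Proof of $(ii)$]
By \eqref{eq:K} and \eqref{eq:red}, $S^3_{pq}(C)$ is the connected sum of the L-space $S^3_{q/p}(K)$ with a lens space. So $C$ is a positive L-space knot, as Hedden observed \cite{Hedden}. Schubert's formula $g(C)=p\,g(K)+\frac12(p-1)(q-1)$ \cite{Sch} gives $2g(C)-1=N_{pq}$. The hypotheses imply $N_{pq}\ge1$ and $0\le v<pq$; in particular, $C$ is nontrivial.

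From now on use the description \eqref{eq:C}, with $X=E(C)$. Here $\eta=1$, $\varphi=pq$, and $e(\by)=1+pq\sum_i y_i$. Since $X(\infty)=S^3_{pq}(C)$ is an L-space, \eqref{eq:red} shows that the slopes in $\RR\setminus\ZZ$ give L-spaces and those in $\ZZ$ do not. It remains to treat $\by\in\Q^n$. Both $(+)$ and $(-)$ are $\Lambda$-invariant.

\smallskip
\emph{The conditions are sufficient.}
If $(+)$ holds, translate by $\Lambda$ so that $\by\ge\boldsymbol0$. Since $X(\boldsymbol0)=S^3$ and $e(\boldsymbol0)=1$, Lemma~\ref{lem:mono} applies.

If $(-)$ holds, then $v>0$, and we may translate so that $\by\le\boldsymbol0$. The second inequality then gives $y_i\le-1/v$ for some $i$, so $\by\le-\varepsilon_i/v$. The manifold $X(-\varepsilon_i/v)=S^3_{N_{pq}}(C)$ is an L-space by Theorem~\ref{thm:OS}, and $e(-\varepsilon_i/v)=1-pq/v<0$. So Lemma~\ref{lem:mono} applies again.

\smallskip
\emph{Two sign changes.}
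Write $\tau(X)=\Delta_C(t)/(1-t)=\sum_{i\ge0}s_it^i$. The polynomial $(1-t)\tau(X)=\Delta_C$ has two coefficients equal to $1$ and has coefficient sum $1$, so it also has a negative coefficient. Moreover $s_0=1$ and $s_{N_{pq}}=\Delta_C(1)-1=0$. Hence $(1-t^{N_{pq}})\tau(X)$ has coefficient $1$ at $t^0$ and $-1$ at $t^{N_{pq}}$, and so $(1-t^{-N_{pq}})\tau(X)$ also has coefficients of both signs. Since $v-pq=-N_{pq}$, we conclude that whenever Lemma~\ref{lem:round} applies to $X$,
\begin{equation}\label{eq:forbid}
\text{the range of $l$ omits $0$ if $k=1$, and omits $-1$ if $k=v$.}
\end{equation}

\smallskip
\emph{The conditions are necessary.}
Suppose that $X(\by)$ is an L-space, so that $e(\by)\ne0$, and put $Y=X(y_1,\dots,y_{n-1},*)$.

If $e(\by)>0$, then Lemma~\ref{lem:mono} puts $j=\lfloor y_n\rfloor+1$ in $\LL^\circ(Y)$. Apply Lemma~\ref{lem:round} with $k=1$. The top of the range of $l$ exceeds $\sum_i y_i>-\frac1{pq}\ge-1$, so it is at least $0$. By \eqref{eq:forbid}, the bottom of the range, which is $1+\sum_i\lfloor y_i\rfloor$, is at least $1$. This is $(+)$.

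If $e(\by)<0$, take any $k\ge1$ and put $j=\lceil ky_n\rceil-1$. Then $j/k<y_n$, so Lemma~\ref{lem:mono} puts $j/k$ in $\LL^\circ(Y)$. The bottom of the range of $l$ is less than $k\sum_i y_i<0$, so it is at most $-1$. The top is $\sum_i\lceil ky_i\rceil-1$. By \eqref{eq:forbid}, the top is at most $-1$ when $k=1$, and at most $-2$ when $k=v$. If $v>0$, these are the two inequalities in $(-)$.

Finally, $e(\by)<0$ cannot occur when $v=0$. Indeed, $\LL(Y)$ would contain $[-\infty,y_n]$ by Lemma~\ref{lem:mono} and \eqref{eq:red}, and it contains all large slopes because $(+)$ is sufficient. So $\infty$ would lie in $\LL^\circ(Y)$. Lemma~\ref{lem:round} with $(k,j)=(0,-1)$ then has range $\{-1\}$, contrary to \eqref{eq:forbid}.
\end{proof}

\begin{cor}
The L-space region of $K^{(np,nq)}$ is as described in Theorem~\ref{thm:main}.
\end{cor}

\begin{proof}
In part $(i)$, the map $y\mapsto pq+1/y$ sends $0$ to $\infty$, and for $p=1$ it sends $[0,\frac1{N-q}]$ onto $[N,+\infty]$. In part $(ii)$, it gives
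\[
\psi^{-1}(\LL^+_{S^3})=\{\by\in\Q^n\mid \by\ge\boldsymbol0\},\qquad
\psi^{-1}(\LL^-_{S^3})=\{\by\in\Q^n\mid \by\le\boldsymbol0,\ vy_i\le-1\text{ for some }i\}.
\]
These two sets satisfy $(+)$ and $(-)$, respectively. The sufficiency argument showed that every solution of $(+)$ or $(-)$ has a $\Lambda$-translate in the corresponding set. Since $\RR\setminus\ZZ$ is $\Lambda$-invariant, Theorem~\ref{thm:sf} gives $\LL_{S^3}=\Lambda\cdot\LL^*_{S^3}$.
\end{proof}

\end{document}
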